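# A short proof of quasi-invariance for the cubic NLS with third-order dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debussche and Tsutsumi proved that the Gaussian measure with covariance $(1-\partial_x^2)^{-\alpha}$, $1/2<\alpha\le 1$, is quasi-invariant under the non-resonant cubic NLS with third-order dispersion on the circle. We give a short proof of a stronger statement: the Radon–Nikodym derivative is bounded above and below on every ball of $L^2$. The key observation is that the quartic correction to the $H^\alpha$ energy is an average of translates of one integral with a bounded kernel, so Hölder's inequality estimates it. The proof uses no Bourgain spaces, frequency decompositions or probabilistic estimates. We also show that the non-resonance condition is necessary.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ carry normalized Lebesgue measure. Write $\|\cdot\|_r$ for the $L^r(\mathbb T)$ norm, $\tau_hf=f(\cdot+h)$, and $\langle\xi\rangle=(1+\xi^2)^{1/2}$. For $\beta\in\mathbb R$ consider

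$$
i\partial_tu=(i\partial_x^3+\beta\partial_x^2)u+|u|^2u,\qquad u(0)=u_0. \tag{1}
$$

The linear part has symbol $\omega(n)=n^3-\beta n^2$. We put $\theta=2\beta/3$. Equation (1) has a global flow $\Phi_t$ on $L^2$ that conserves the $L^2$ norm. This is due to Miyaji and Tsutsumi [MT] and is reproved in Section 3.

Let $P_N$ be the projection onto frequencies $|n|\le N$, and let $u_N$ solve the finite-dimensional system

$$
i\partial_tu_N=(i\partial_x^3+\beta\partial_x^2)u_N+P_N(|u_N|^2u_N),\qquad u_N(0)=P_Nu_0. \tag{2}
$$

For $\alpha>1/2$, let $\mu$ be the law on $L^2$ of $\sum_n g_n\langle n\rangle^{-\alpha}e^{inx}$, where all $\operatorname{Re}g_n$ and $\operatorname{Im}g_n$ are independent standard Gaussians. Let $\mu_R$ be its restriction to $\{\|u_0\|_2\le R\}$. A measure is *quasi-invariant* if it is equivalent to its image under every $\Phi_t$. Set

$$
m(\xi)=\langle\xi\rangle^{2\alpha},\qquad E(f)=\sum_n m(n)|\hat f(n)|^2,\qquad \Delta_N(t,u_0)=E(u_N(t))-E(u_N(0)).
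$$

Other normalizations of $\mu$ only multiply $E$ by a constant. All constants below may depend on $\alpha$ and $\beta$.

### Previous results

The study of quasi-invariance for Hamiltonian PDEs was begun by Tzvetkov [Tz]. For (1) with $\theta\notin\mathbb Z$, Oh, Tsutsumi and Tzvetkov [OTT] proved quasi-invariance for $\alpha>3/4$, using two gauge transformations, normal forms and Ramer's theorem. They left the case $\theta\in\mathbb Z$ open.

Debussche and Tsutsumi [DT, Theorem 1.1] proved quasi-invariance of $\mu_R$ for all $1/2<\alpha\le1$ and $R>0$. They also gave a formula for the density, assuming uniform $L^p$ bounds on the truncated densities [DT, Theorem 1.2]. To our knowledge, theirs is the only existing proof for (1) when $\alpha\le3/4$.

Forlano and Seong [FS] adapted this method to the fractional NLS, adding symmetrization and the double mean value theorem, and obtained locally bounded densities. Forlano and Tolomeo [FT] reached negative regularity for that equation. Both papers rely on multilinear estimates in Fourier restriction spaces.

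### Results

**Theorem 1.** *Let $\theta\notin\mathbb Z$ and $1/2<\alpha\le1$. For every $R>0$ there is a constant $C_R$ such that, for all $N$ and $t$,*

$$
|\Delta_N(t,u_0)|\le C_R(1+|t|)\qquad\text{whenever }\|P_Nu_0\|_2\le R. \tag{3}
$$

*The limit $\Delta=\lim_N\Delta_N$ exists for every $t\in\mathbb R$ and $u_0\in L^2$, and*

$$
(\Phi_t)_*\mu=f_t\,\mu,\qquad f_t(u_0)=e^{-\Delta(-t,u_0)/2}. \tag{4}
$$

*In particular $\mu$ and $\mu_R$ are quasi-invariant, and*

$$
e^{-C_R(1+|t|)}\mu_R\le(\Phi_t)_*\mu_R\le e^{C_R(1+|t|)}\mu_R. \tag{5}
$$

Differentiating $E(u_N)$ shows that (4) is the formula of [DT], with the integral understood as the limit of its truncations:

$$
f_t(u_0)=\lim_{N\to\infty}\exp\Big(-\int_0^t\operatorname{Re}\big(i|u_N|^2u_N,\,(1-\partial_x^2)^\alpha u_N\big)_{L^2}(-t')\,dt'\Big).
$$

Theorem 1 is proved in Sections 2–4. The next two results are complements and are not used in its proof.

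**Proposition 2.** *Let $\theta\notin\mathbb Z$ and $\alpha>1$. Then $\Delta(t,u_0)$ exists and is finite for $\mu$-almost every $u_0$, and (4) holds.*

Thus, for $\theta\notin\mathbb Z$, the density formula of [DT, Theorem 1.2] holds for all $\alpha>1/2$ with no integrability hypothesis. Under that hypothesis, the $L^p$ conclusion of that theorem follows from Fatou's lemma.

**Proposition 3.** *Let $\theta\in\mathbb Z$ and $1/2<\alpha\le1$. Then $\mu_R$ is not quasi-invariant for any $R>0$.*

In the arXiv version of [DT], the non-resonance condition is printed as $2\beta/3\notin\mathbb Z\setminus\{0\}$, which admits $\beta=0$. For that value the argument there divides by a phase that can vanish, and Proposition 3 shows that the conclusion is false. So Theorem 1 covers every case in which [DT, Theorem 1.1] is true.

### What is new

Correcting an energy by a multilinear term is a standard device [CKSTT], used for quasi-invariance in [OT, OST]. The idea of estimating the time-integrated energy increment by space-time norms comes from [DT]. Identity (6) below is the double mean value theorem, as used in [FS].

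The new step is to keep (6) as an exact formula instead of taking absolute values. This gives a physical-space representation of the correction (Lemma 5), and hence the bound (3), which involves only the conserved norm. The effect on the proof is as follows.

| In [DT] | Here |
|---|---|
| Case analysis of quartic and sextic sums (Lemma 3.1) | One integral formula and Hölder's inequality |
| Gaussian exponential integrability (Lemma 2.2) | Not needed |
| $X^{s,b}$ spaces and interpolated Strichartz estimates (Lemma 2.1) | The linear $L^4$ estimate |
| Well-posedness and approximation in $H^s$ (Lemma 2.4, quoted) | Only the $L^2$ theory, proved below |
| A transport equation and weak compactness (Section 4) | Change of variables and dominated convergence |

To our knowledge, the bounds (3) and (5) and Proposition 3 are also new.

Besides Liouville's theorem for Hamiltonian ODEs, we quote two classical facts.

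* **M. Riesz.** For $1<r<\infty$, the operators $P_N$ are uniformly bounded on $L^r(\mathbb T)$ and converge strongly to the identity.
* **Christ–Kiselev** ([CK]; see [Ta, Lemma 2.4]). Let $X,Z$ be Banach spaces, $I$ an interval, and $W(t,t'):X\to Z$ a continuous family of bounded operators. Suppose $F\mapsto\int_IW(t,t')F(t')\,dt'$ has norm $M$ from $L^{4/3}(I;X)$ to $L^4(I;Z)$. Then the same integral restricted to $t'<t$ has norm at most $CM$, with $C$ absolute.

## 2. The corrected energy

Let $\Gamma=\{(n_1,n_2,n_3,n_4)\in\mathbb Z^4:n_1+n_3=n_2+n_4\}$. On $\Gamma$ put

$$
j=n_2-n_1,\qquad k=n_4-n_1,\qquad p=n_1+n_3=2n_1+j+k .
$$

For $g\in C^2(\mathbb R)$, two applications of the fundamental theorem of calculus give

$$
[g]:=g(n_1)-g(n_2)+g(n_3)-g(n_4)=jk\int_0^1\!\!\int_0^1g''(n_1+aj+bk)\,da\,db. \tag{6}
$$

In particular,

$$
[\omega]=3jk(p-\theta). \tag{7}
$$

For the rest of this section assume $\theta\notin\mathbb Z$, and define

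$$
q=\frac1{3(p-\theta)}\int_0^1\!\!\int_0^1m''(n_1+aj+bk)\,da\,db. \tag{8}
$$

Then $q[\omega]=[m]$ on all of $\Gamma$, including where $jk=0$. Note that

$$
n_1+aj+bk=(1-a)(1-b)n_1+a(1-b)n_2+ab\,n_3+(1-a)b\,n_4. \tag{9}
$$

The symmetries of the unit square therefore show that the real number $q$ is unchanged by $n_1\leftrightarrow n_3$, by $n_2\leftrightarrow n_4$, and by $(n_1,n_3)\leftrightarrow(n_2,n_4)$. For trigonometric polynomials set

$$
Q(f_1,f_2,f_3,f_4)=\sum_\Gamma q\,\hat f_1(n_1)\overline{\hat f_2(n_2)}\hat f_3(n_3)\overline{\hat f_4(n_4)},\qquad Q(f)=Q(f,f,f,f).
$$

**Lemma 4.** *For every $\alpha$,*

$$
\Delta_N(t,u_0)=\tfrac12Q(u_N(0))-\tfrac12Q(u_N(t))+2\int_0^t\operatorname{Im}Q\big(P_N(|u_N|^2u_N),u_N,u_N,u_N\big)\,dt'. \tag{10}
$$

*Proof.* Write $v=u_N$ and $V=\hat v(n_1)\overline{\hat v(n_2)}\hat v(n_3)\overline{\hat v(n_4)}$. All sums are finite. By (2) and the three symmetries,

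$$
\frac d{dt}E(v)=2\operatorname{Im}\sum_\Gamma m(n_4)V=\frac i2\sum_\Gamma[m]V
$$

and

$$
\frac d{dt}Q(v)=-i\sum_\Gamma q[\omega]V+4\operatorname{Re}Q\big(-iP_N(|v|^2v),v,v,v\big).
$$

Since $q[\omega]=[m]$, the two sums cancel in the derivative of $E+\frac12Q$. Integrating in time gives (10). ∎

**Lemma 5.** *Let $1/2<\alpha\le1$, $1<r<\infty$ and $1/r+1/r'=1$. Then*

$$
|Q(f_1,f_2,f_3,f_4)|\le C\,\|f_1\|_r\|f_2\|_2\|f_3\|_{r'}\|f_4\|_2 .
$$

*In particular, $Q$ extends continuously to $L^r\times L^2\times L^{r'}\times L^2$.*

*Proof.* We write each factor of (8) as a Fourier transform. First, since $\theta\notin\mathbb Z$, the function

$$
K(z)=\frac{2\pi i\,e^{-i\theta z}}{e^{-2\pi i\theta}-1},\qquad 0\le z<2\pi,
$$

extended periodically, is bounded. It satisfies $\int_{\mathbb T}K(z)e^{ipz}\,dz=1/(p-\theta)$ for all $p\in\mathbb Z$. Hence

$$
\begin{aligned}
B(f_1,f_2,f_3,f_4)&:=\sum_\Gamma\frac{\hat f_1(n_1)\overline{\hat f_2(n_2)}\hat f_3(n_3)\overline{\hat f_4(n_4)}}{p-\theta}\\
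&=\iint_{\mathbb T^2}K(x-x')\,(f_1f_3)(x)\,\overline{(f_2f_4)(x')}\,dx\,dx'.
\end{aligned}
$$

So $|B|\le\|K\|_\infty\|f_1f_3\|_1\|f_2f_4\|_1$, and $B$ obeys the claimed bound by Hölder's inequality.

Second,

$$
m''(\xi)=2\alpha(2\alpha-1)\langle\xi\rangle^{2\alpha-2}+4\alpha(1-\alpha)\langle\xi\rangle^{2\alpha-4}.
$$

For $\gamma\ge0$, the function $\langle\xi\rangle^{-2\gamma}$ is the Fourier transform of a probability measure. For $\gamma=0$ this is the Dirac mass. For $\gamma>0$ it is a mixture of Gaussians, because $\langle\xi\rangle^{-2\gamma}$ is a constant multiple of $\int_0^\infty e^{-\lambda\xi^2}e^{-\lambda}\lambda^{\gamma-1}d\lambda$. Since $\alpha\le1$, it follows that $m''(\xi)=\int_{\mathbb R}e^{i\xi y}\,d\nu(y)$ for a finite measure $\nu$.

Insert this in (8), with $\xi=(1-a-b)n_1+an_2+bn_4$. The factor $e^{i\xi y}$ only translates the functions:

$$
Q(f_1,f_2,f_3,f_4)=\frac13\int_{\mathbb R}\int_0^1\!\!\int_0^1B\big(\tau_{(1-a-b)y}f_1,\ \tau_{-ay}f_2,\ f_3,\ \tau_{-by}f_4\big)\,da\,db\,d\nu(y).
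$$

Translations preserve Lebesgue norms, so the lemma follows. ∎

## 3. The flow in $L^2$

This section is standard and is included for completeness. The $L^4$ estimate follows the idea of Zygmund [Z] and Bourgain [B]. For a compact interval $I$, let $Y(I)=C(I;L^2)\cap L^4(I\times\mathbb T)$. We allow $N=\infty$, with $P_\infty$ the identity and $u_\infty=u$.

**Lemma 6.** *Let $\beta\in\mathbb R$. For $u_0\in L^2$ and $N\le\infty$, equation (2) has a unique global solution that lies in $Y([-T,T])$ for every $T$. Its $L^2$ norm is conserved, and*

$$
\int_{-T}^T\|u_N\|_4^4\,dt\le C_R(1+T)\qquad\text{if }\|P_Nu_0\|_2\le R. \tag{11}
$$

*Moreover $u_N\to u$ in $Y([-T,T])$, and $u_0\mapsto u$ is Lipschitz from bounded subsets of $L^2$ to $Y([-T,T])$.*

*Proof.* Let $S(t)$ be the linear propagator, and let $I=[0,\delta]$ with $\delta\le1$. For a trigonometric polynomial $f$, expanding the fourth power gives

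$$
\int_I\|S(t)f\|_4^4\,dt\le\sum_\Gamma\min\Big(\delta,\frac2{|[\omega]|}\Big)\prod_{i=1}^4|\hat f(n_i)|.
$$

By Cauchy–Schwarz, the sum of $\prod_i|\hat f(n_i)|$ with any one of $j,k,p$ fixed is at most $\|f\|_2^4$. At most one integer $p$ has $|p-\theta|<1/2$. For all other $p$, (7) gives $|[\omega]|\ge\min(j^2,k^2)$. Therefore

$$
\int_I\|S(t)f\|_4^4\,dt\le\Big(\delta+2\sum_{j\in\mathbb Z}\min(\delta,2j^{-2})\Big)\|f\|_2^4\le C\delta^{1/2}\|f\|_2^4 .
$$

Thus $S:L^2\to L^4(I\times\mathbb T)$ has norm at most $C\delta^{1/8}$. It follows that

$$
\Big\|\int_0^tS(t-t')F(t')\,dt'\Big\|_{Y(I)}\le C\delta^{1/8}\|F\|_{L^{4/3}(I\times\mathbb T)}. \tag{12}
$$

Indeed, the $C(I;L^2)$ bound is the dual estimate, and the $L^4$ bound is the Christ–Kiselev lemma applied to $SS^*$. (Apply it to the continuous kernels $P_MS(t-t')$ and let $M\to\infty$.)

For $\|g\|_2\le R$ define

$$
\mathcal T_{N,g}v=S(t)P_Ng-i\int_0^tS(t-t')P_N(|v|^2v)(t')\,dt'.
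$$

By (12), Riesz's theorem and Hölder's inequality,

$$
\|\mathcal T_{N,g}v-\mathcal T_{N,g}w\|_Y\le C\delta^{1/8}\big(\|v\|_Y^2+\|w\|_Y^2\big)\|v-w\|_Y .
$$

Also $\|\mathcal T_{N,g}0\|_Y\le C_0R$. For $\delta=\delta(R)$ small, all these maps are therefore $\frac12$-contractions of the ball of radius $2C_0R$ in $Y(I)$. The same estimate on shorter intervals gives uniqueness in $Y$. The fixed points $v_{N,g}$ satisfy

$$
\|v_{N,g}-v_{\infty,g'}\|_Y\le2\,\|\mathcal T_{N,g}v_{\infty,g'}-\mathcal T_{\infty,g'}v_{\infty,g'}\|_Y .
$$

For $N=\infty$ the right side is at most $C\|g-g'\|_2$. It also tends to zero as $N\to\infty$ and $g\to g'$, by Riesz's theorem and dominated convergence.

For finite $N$, the ODE (2) conserves the $L^2$ norm. Passing to the limit, so does (1). We may therefore iterate in both time directions with the fixed step $\delta(R)$, which gives all the assertions. ∎

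## 4. Proof of Theorem 1

In (10), apply Lemma 5 with $r=2$ to the boundary terms and with $r=4/3$ to the integrand. Since $\|P_N(|v|^2v)\|_{4/3}\le C\|v\|_4^3$, we obtain, for $\|P_Nu_0\|_2\le R$,

$$
|\Delta_N(t,u_0)|\le CR^4+CR^2\Big|\int_0^t\|u_N\|_4^4\,dt'\Big| .
$$

Together with (11), this proves (3).

On bounded time intervals, Lemma 6 gives $u_N\to u$ in $C_tL^2_x\cap L^4_{t,x}$. Hence $P_N(|u_N|^2u_N)\to|u|^2u$ in $L^{4/3}_{t,x}$. By Lemma 5 and Hölder's inequality in time, each term of (10) converges, and

$$
\Delta(t,u_0)=\tfrac12Q(u_0)-\tfrac12Q(u(t))+2\int_0^t\operatorname{Im}Q(|u|^2u,u,u,u)\,dt'.
$$

The system (2) on $P_NL^2$ is Hamiltonian, with Hamiltonian $\sum_n\omega(n)|\hat v(n)|^2+\frac12\|v\|_4^4$. By Liouville's theorem its flow preserves Lebesgue measure. The law of $P_Nu_0$ under $\mu$ has Lebesgue density proportional to $e^{-E/2}$. A change of variables therefore gives

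$$
\int\varphi(u_N(t))\,d\mu(u_0)=\int\varphi(P_Nu_0)\,e^{-\Delta_N(-t,u_0)/2}\,d\mu(u_0). \tag{13}
$$

Take $\varphi\ge0$ bounded and continuous on $L^2$, and vanishing outside some ball. By (3), both integrands in (13) are bounded uniformly in $N$ and $u_0$. Both converge pointwise, so

$$
\int\varphi\circ\Phi_t\,d\mu=\int\varphi\,f_t\,d\mu .
$$

The indicator of any open set is an increasing limit of such functions $\varphi$. Hence $(\Phi_t)_*\mu$ and $f_t\mu$ agree on open sets, which proves (4). Finally, $\Phi_t$ conserves the $L^2$ norm, so $(\Phi_t)_*\mu_R=f_t\mu_R$, and (3) gives (5). ∎

## 5. The range $\alpha>1$: proof of Proposition 2

Let $s>1/2$ and $|t|\le T$. Estimate (3), with $\min(s,1)$ in place of $\alpha$, bounds $\|u_N(t)\|_{H^{\min(s,1)}}$ in terms of $T$ and $\|P_Nu_0\|_{H^s}$. It therefore bounds $\|\hat u_N(t)\|_{\ell^1}$. Young's inequality gives $\||v|^2v\|_{H^s}\le C_s\|\hat v\|_{\ell^1}^2\|v\|_{H^s}$. By Gronwall's lemma,

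$$
\sup_{|t|\le T}\|u_N(t)\|_{H^s}\le C_{s,T,R}\qquad\text{if }\|P_Nu_0\|_{H^s}\le R. \tag{14}
$$

Now fix $\max(\frac12,\alpha-1)<s<s_1<\alpha-\frac12$. Almost every $u_0$ lies in $H^{s_1}$. For such $u_0$, interpolation between (14) with exponent $s_1$ and Lemma 6 gives $u_N\to u$ in $C([-T,T];H^s)$.

By (9), the argument of $m''$ in (8) is a convex combination of the $n_i$. On $\Gamma$ the two largest $\langle n_i\rangle$ are comparable. Thus

$$
|q|\le C\max_i\langle n_i\rangle^{2\alpha-2}\le C\sum_{i<l}\langle n_i\rangle^{s}\langle n_l\rangle^{s}.
$$

Young's inequality, with two factors in $\ell^2$ and two in $\ell^1$, gives $|Q(f_1,f_2,f_3,f_4)|\le C\prod_i\|f_i\|_{H^s}$.

Since $H^s$ is an algebra, (10) now shows that $\Delta_N(t,u_0)$ converges almost everywhere. By (14), it is bounded uniformly in $N$ on $\{\|P_Nu_0\|_{H^s}\le R\}$. We pass to the limit in (13) as before, with $\varphi$ bounded and continuous on $H^s$ and vanishing outside a ball of $H^s$. ∎

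## 6. The resonant case: proof of Proposition 3

As in the negative results of [OST, CT], we exhibit an almost sure small-scale property that the flow destroys. Let $\theta\in\mathbb Z$. Direct expansion gives

$$
\omega(n)+\omega(\theta-n)=-\theta^3/2\qquad\text{for all }n. \tag{15}
$$

Define

$$
A(f)=\int_{\mathbb T}e^{-i\theta x}f^2\,dx=\sum_n\hat f(n)\hat f(\theta-n).
$$

Then $A\neq0$ $\mu$-almost surely. To see this, fix $n$ with $2n\ne\theta$ and condition on all the other coefficients. Almost surely, $A$ is then a non-constant affine function of $\hat f(n)$.

**Step 1: a set of full measure.** Let $h\to0$ along $h=2^{-l}$, and put

$$
D_hf=\frac{\tau_hf-f}{\rho_h},\qquad \rho_h^2=2\sum_n|e^{inh}-1|^2\langle n\rangle^{-2\alpha}.
$$

The terms with $1\le nh\le2$ give $\rho_h^2\ge ch^{2\alpha-1}$. In particular $h/\rho_h\to0$. Since $\alpha\le1$, each term of the sum is at most $Ch^{2\alpha}$.

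Under $\mu$, the Fourier coefficients of $D_hf$ are thus independent complex Gaussians whose variances satisfy $\sum_n\sigma_n^2=1$ and $\sigma_n^2\le Ch$. Hence

$$
\mathbb E\big(\|D_hf\|_2^2-1\big)^2=\sum_n\sigma_n^4\le Ch,\qquad \mathbb E|A(D_hf)|^2=2\sum_n\sigma_n^2\sigma_{\theta-n}^2\le Ch .
$$

These bounds are summable over $h=2^{-l}$. So the Borel set

$$
G=\{f\in L^2:\ \|D_hf\|_2\to1,\ A(D_hf)\to0\}
$$

has full measure.

Suppose that $\mu_R$ is quasi-invariant. It is a non-zero measure, since a centered Gaussian measure on $L^2$ charges every ball about the origin. By Fubini's theorem there is a solution $u$ of (1) with

$$
u_0\in G,\qquad A(u_0)\ne0,\qquad u(t)\in G\ \text{ for almost every }t\in[0,1].
$$

We derive a contradiction. All space-time norms below are over $[0,1]\times\mathbb T$.

**Step 2: the equation for the differences.** Put $v=D_hu$. Since $\tau_hu$ also solves (1), the Lipschitz bound of Lemma 6 shows that $v$ is bounded in $Y([0,1])$ uniformly in $h$. It satisfies

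$$
i\partial_tv=(i\partial_x^3+\beta\partial_x^2)v+F,\qquad F=2|u|^2v+u^2\bar v+e_h, \tag{16}
$$

where $|e_h|\le C(|u|+|\tau_hu|)\,|\tau_hu-u|\,|v|$. Thus $F$ is bounded in $L^{4/3}$, and $e_h\to0$ in $L^{4/3}$ because $\tau_hu\to u$ in $L^4$.

**Step 3: weak limits.** We claim that

$$
|v|^2\rightharpoonup1,\qquad e^{-i\theta x}v^2\rightharpoonup0\qquad\text{weakly in }L^2([0,1]\times\mathbb T). \tag{17}
$$

Both families are bounded in $L^2$. It suffices to integrate them against $\mathbf 1_J(t)e^{-i\ell x}$, for intervals $J$ and integers $\ell$. For $\ell=0$, the claim follows by bounded convergence, since $u(t)\in G$ for almost every $t$.

For $\ell\ne0$ the two integrals are

$$
\sum_n\int_J\hat v(n)\overline{\hat v(n-\ell)}\,dt,\qquad \sum_n\int_J\hat v(n)\hat v(\theta+\ell-n)\,dt .
$$

By (16), the functions $e^{it\omega(n)}\hat v(t,n)$ are bounded and have derivatives bounded in $L^1(0,1)$, uniformly in $n$ and $h$. In terms of these functions, the integrands carry the phases $\omega(n)-\omega(n-\ell)$ and, by (15), $\omega(n)-\omega(n-\ell)-\theta^3/2$. Both equal $3\ell n^2+O_\ell(\langle n\rangle)$.

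One integration by parts therefore bounds the $n$-th term by $C_\ell\langle n\rangle^{-2}$, uniformly in $h$. Each fixed term tends to zero, because $|\hat v(t,n)|\le|n|\,\|u_0\|_2\,h/\rho_h$. Dominated convergence proves (17).

**Step 4: conclusion.** By (15) and (16),

$$
i\big(A(v(t))-A(v(0))\big)=-\frac{\theta^3}2\int_0^tA(v)\,dt'+2\int_0^t\!\!\int_{\mathbb T}e^{-i\theta x}vF\,dx\,dt'.
$$

To justify this, differentiate $\hat v(n)\hat v(\theta-n)$, sum over $|n|\le M$, integrate in time, and let $M\to\infty$ using Riesz's theorem.

Fix $t$ with $u(t)\in G$ and let $h\to0$. The left side and the first integral tend to zero. By (16), the last term equals

$$
\int_0^t\!\!\int_{\mathbb T}\Big(4|u|^2\,e^{-i\theta x}v^2+2e^{-i\theta x}u^2\,|v|^2\Big)\,dx\,dt'+o(1).
$$

Since $u\in L^4$, (17) shows that this tends to $2\int_0^tA(u(t'))\,dt'$. This integral therefore vanishes for almost every $t\in[0,1]$. As $A(u(t))$ is continuous in $t$, we get $A(u_0)=0$, a contradiction. ∎

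## References

[B] J. Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I, *Geom. Funct. Anal.* 3 (1993), 107–156.

[CK] M. Christ, A. Kiselev, Maximal functions associated to filtrations, *J. Funct. Anal.* 179 (2001), 409–425.

[CKSTT] J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, Sharp global well-posedness for KdV and modified KdV on $\mathbb R$ and $\mathbb T$, *J. Amer. Math. Soc.* 16 (2003), 705–749.

[CT] J. Coe, L. Tolomeo, Sharp quasi-invariance threshold for the cubic Szegő equation, arXiv:2404.14950.

[DT] A. Debussche, Y. Tsutsumi, Quasi-invariance of Gaussian measures transported by the cubic NLS with third-order dispersion on $\mathbf T$, *J. Funct. Anal.* 281 (2021), 109032. Statements and numbering are cited from arXiv:2002.04899.

[FS] J. Forlano, K. Seong, Transport of Gaussian measures under the flow of one-dimensional fractional nonlinear Schrödinger equations, arXiv:2102.13398.

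[FT] J. Forlano, L. Tolomeo, Quasi-invariance of Gaussian measures of negative regularity for fractional nonlinear Schrödinger equations, arXiv:2205.11453.

[MT] T. Miyaji, Y. Tsutsumi, Existence of global solutions and global attractor for the third order Lugiato–Lefever equation on $\mathbf T$, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 34 (2017), 1707–1725.

[OST] T. Oh, P. Sosoe, N. Tzvetkov, An optimal regularity result on the quasi-invariant Gaussian measures for the cubic fourth order nonlinear Schrödinger equation, *J. Éc. polytech. Math.* 5 (2018), 793–841.

[OT] T. Oh, N. Tzvetkov, Quasi-invariant Gaussian measures for the cubic fourth order nonlinear Schrödinger equation, *Probab. Theory Related Fields* 169 (2017), 1121–1168.

[OTT] T. Oh, Y. Tsutsumi, N. Tzvetkov, Quasi-invariant Gaussian measures for the cubic nonlinear Schrödinger equation with third-order dispersion, *C. R. Math. Acad. Sci. Paris* 357 (2019), 366–381.

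[Ta] T. Tao, *Nonlinear Dispersive Equations: Local and Global Analysis*, CBMS 106, Amer. Math. Soc., 2006.

[Tz] N. Tzvetkov, Quasi-invariant Gaussian measures for one-dimensional Hamiltonian partial differential equations, *Forum Math. Sigma* 3 (2015), e28.

[Z] A. Zygmund, On Fourier coefficients and transforms of functions of two variables, *Studia Math.* 50 (1974), 189–201.
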